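# Structural conditions for chaos in chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the question of which dynamics a given stoichiometry can carry, we study chemical reaction networks with general monotone kinetics. We show that an oscillator and one further species suffice for chaos. Suppose that a set of species in an open network can undergo a Hopf bifurcation, and that its strongly connected component contains $k\ge1$ more species. Then every orientation-preserving diffeomorphism of $\mathbb R^{k+1}$ is approximated by return maps of the network. In particular, the network has hyperbolic strange attractors for an open set of kinetics. The hypothesis can be certified by a single Child Selection, and a version with rank conditions covers networks that are not open. Examples include one autocatalytic step coupled to an isomerization, a network without autocatalysis, and the glyoxylate cycle of *Escherichia coli*.

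## 1. Introduction

The stoichiometry of a biochemical network is usually known far better than its rate laws. It is therefore natural to fix the network, let the rates range over all monotone functions, and ask what can happen. Vassena [18] did this for saddle-node bifurcations, using the Child Selections of Brehm and Fiedler [4]. The approach has since been extended to instability by Vassena and Stadler [19], and to periodic oscillations by Fiedler [6] and by Blokhuis, Stadler and Vassena [3]. Banaji [2] proved that oscillations survive many enlargements of a network.

Much less is known beyond equilibria and cycles. Chaos has been found numerically in many particular mechanisms, from Rössler [14] and Decroly and Goldbeter [5] to Plesa and Sprott [12]. Kaufman and Thomas [9] relate it to the feedback circuits of the Jacobian. Smale [15] showed that competitive systems can carry arbitrary dynamics, but he could choose all couplings freely. In a reaction network, the gain from one species to another is tied by the stoichiometry to the consumption of the first. In the opposite direction, the Poincaré–Bendixson theorems of Hirsch [7] and of Mallet-Paret and Smith [10] give oscillators that no monotone kinetics can make chaotic. We know of no condition that guarantees chaos in networks of arbitrary stoichiometry. We address the following question:

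> *Which oscillating networks can also be chaotic, and how complicated can their dynamics be?*

For an open network, the main result says the following.

**Theorem.** *Suppose that a set of species can oscillate through a Hopf bifurcation while all other species are held constant. Suppose that its strongly connected component contains $k\ge1$ further species. Then the return maps of the network approximate every orientation-preserving diffeomorphism of $\mathbb R^{k+1}$.*

Nothing is assumed about the further species except connectivity. They may be passive, for instance isomers of one species of the oscillator. Thus a strongly connected open network with a Hopf bifurcation can obey the Poincaré–Bendixson theorem for all kinetics only if the bifurcation needs every one of its species.

The proof makes the further species slow and tunes the oscillator so that its amplitude is almost neutral. A quadratic term in the rates then produces a periodic orbit with a large number of loops, all of different heights. A steep increase of one rate at the height of one loop changes the return map at that loop only. The loops thereby become the time steps of a control problem, which we solve.

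Several ideas are borrowed. Adding a slow variable to an oscillator is Rössler's heuristic for chaos [14]. The scaling at the top of a loop is that of Nordmark's grazing maps [11]. Universality through rescaled return maps, and the use of compositions of simple maps to obtain it, are due to Turaev [16, 17]; see also Andersén and Lempert [1]. The control argument uses the saturation technique of Jurdjevic and Kupka [8].

Section 2 fixes the setting, and Section 3 introduces oscillatory sets. Section 4 states the main results. Sections 5–7 prepare their proof: the long periodic orbit, the modifications at single loops, and the control problem. Section 8 treats open networks. Section 9 gives three examples and Section 10 a discussion. All proofs are in Section 11.

## 2. Setting

A network $\mathbf\Gamma$ has a set $\mathbf M$ of $M$ species and a finite set of reactions. The stoichiometric matrix $S$ has columns $S^j$. We call $(j,m)$ a *reactant pair* if $m$ is a reactant of $j$. Positive concentrations obey
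$$\dot x=Sf(x).\tag{1}$$
As in [18], the rates are *monotone chemical functions*: each $f_j$ is smooth and positive, depends only on the reactants of $j$, and has positive partial derivatives with respect to them.

We assume that $\mathbf\Gamma$ is *consistent*, that is, $S\bar r=0$ for some $\bar r>0$. The network is *open* if every species has an inflow and an outflow reaction. Open networks are consistent. A *reactivity matrix* $R$ has positive entries at the reactant pairs and zeros elsewhere, and $G=SR$ is the associated Jacobian. The *influence graph* has an edge $m\to n$ if $m\ne n$ and $S^j_n\neq0$ for some reactant pair $(j,m)$. Connectivity always refers to this graph. A matrix is *stable* if all its eigenvalues have negative real part, and *unstable* if one has positive real part.

We will only use additive rates.

**Lemma 2.1.** *For each reactant pair, let $h_{jm}$ be smooth with positive derivative on a compact interval $I$. Then the system*
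$$\dot x=\sum_{(j,m)}S^j\,h_{jm}(x_m),\qquad x\in I^M,\tag{2}$$
*is, up to translation and dilation of $x$, a restriction of (1) with monotone chemical functions.*

Trajectories stay in translates of $\operatorname{im}S$, the *stoichiometric classes*. Put $n=\operatorname{rank}S$, and fix an arbitrary integer $r\geq 1$.

**Definition 2.2.** Let $1\le d\le n-1$. The network is *$d$-universal* if the following holds for every orientation-preserving smooth diffeomorphism $F$ of $\mathbb R^d$, every ball in $\mathbb R^{d}\times\mathbb R^{n-1-d}$, and every tolerance. There are monotone chemical functions, and affine coordinates $(\xi,\zeta)$ on a hyperplane of a stoichiometric class, such that (1) has a return map on the ball that is within the tolerance, in $C^r$, of
$$(\xi,\zeta)\mapsto(F(\xi),0).$$

Multiplying $F$ by a strong linear contraction shows that $d$-universality implies $d'$-universality for $d'<d$.

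Suppose that $F$ maps a disc into its interior. By the graph transform, a sufficiently close return map has an attracting invariant disc on which it is $C^r$-close to $F$. Every robust feature of $F$ therefore occurs in the network, for an open set of kinetics. In particular, we may multiply the rates by increasing factors that are close to $1$ in the relevant region and vanish when a reactant is absent.

## 3. Oscillatory sets and Child Selections

For $\mathbf K\subseteq\mathbf M$, the principal submatrix $G[\mathbf K]$ is the Jacobian of the system in which the other species are held constant.

**Definition 3.1.** A set $\mathbf K$ is *oscillatory* if, for some reactivity matrix, the eigenvalues of $G[\mathbf K]$ with largest real part are nonreal and have positive real part.

This condition is open, so we may allow zero entries of $R$ when checking it. In an open network the outflows shift the spectrum. There, $\mathbf K$ is oscillatory exactly if some $G[\mathbf K]$ has a simple pair $\pm i\omega\neq0$ and an otherwise stable spectrum (see Lemma 8.2).

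A *Child Selection on* $\mathbf K$ is an injective map $\mathbf J$ that assigns to each $m\in\mathbf K$ a reaction with reactant $m$. Its matrix is $S[\mathbf J]=(S^{\mathbf J(m)}_n)_{n,m\in\mathbf K}$. The following tests are essentially those used for oscillations in [3, 19].

**Proposition 3.2.** *The set $\mathbf K$ is oscillatory if it has a Child Selection such that either*

1. *$S[\mathbf J]$ is unstable and has no positive real eigenvalue, or*
2. *$S[\mathbf J]$ is stable and has an unstable principal submatrix.*

The first case includes the unstable-negative feedbacks of [19]. The second includes stable Child Selections that restrict, on a subset, to a Child Selection that is bad in the sense of [18].

## 4. Main results

**Theorem 4.1.** *Let $\mathbf\Gamma$ be open. Suppose that an oscillatory set $\mathbf K$ lies in a strongly connected component with $|\mathbf K|+k$ species, where $k\ge1$. Then $\mathbf\Gamma$ is $(k+1)$-universal.*

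Taking for $F$ a planar diffeomorphism with a Plykin attractor [13] gives the following consequence.

**Corollary 4.2.** *Let $\mathbf\Gamma$ be open and strongly connected. Suppose that a Child Selection on a proper subset of the species passes one of the tests of Proposition 3.2. Then (1) has a uniformly hyperbolic strange attractor for an open set of kinetics.*

Theorem 4.1 follows from a result for all consistent networks, with or without conservation laws. Fix a reactivity matrix $R$ and a partition $\mathbf M=\mathbf K\cup\mathbf Z$, and write
$$G=\begin{pmatrix}P&Q\\U&W\end{pmatrix},\qquad P=G[\mathbf K].$$
For invertible $P$, define
$$\sigma_j=S^j_{\mathbf Z}-UP^{-1}S^j_{\mathbf K},\qquad B=W-UP^{-1}Q,\qquad Y=-P^{-1}Q.$$
Let $\sigma$ be the matrix with columns $\sigma_j$, and put $\mathcal U=\operatorname{im}\sigma$. The map $x\mapsto(x_{\mathbf K},x_{\mathbf Z}-UP^{-1}x_{\mathbf K})$ identifies $\operatorname{im}S$ with $\mathbb R^{\mathbf K}\times\mathcal U$, and $B$ maps into $\mathcal U$. We restrict $B$ and the rows $Y_m$ of $Y$ to $\mathcal U$.

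If $P$ has simple eigenvalues $\pm i\omega$, we choose $v,w$ with $Pv=i\omega v$, $w^TP=i\omega w^T$ and $w^Tv=1$. We then put
$$\mathbf K_1=\{m\in\mathbf K: v_mw_m\notin\mathbb R\},$$
$$\mathcal B=\operatorname{span}\{\sigma_j: j\text{ has a reactant in }\mathbf K_1\},\qquad \mathcal C=\operatorname{span}\{Y_m:m\in\mathbf K_1\}.$$

**Theorem 4.3.** *Let $k=\operatorname{rank}S-|\mathbf K|\ge1$, and assume the following.*

- **(H1)** *$P$ has simple eigenvalues $\pm i\omega\ne0$, and its other eigenvalues have negative real part.*
- **(H2)** *$B$ is stable on $\mathcal U$.*
- **(H3)** *The spaces $B^i\mathcal B$, $i\ge0$, span $\mathcal U$, and the spaces $\mathcal CB^i$, $i\ge0$, span $\mathcal U^*$.*

*Then $\mathbf\Gamma$ is $(k+1)$-universal.*

Condition (H3) consists of Kalman's controllability and observability conditions. It says that the oscillator can both move and sense every slow direction. Sections 5–7 assume (H1)–(H3).

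## 5. A long periodic orbit

Put $T=2\pi/\omega$ and
$$\gamma(t)=\operatorname{Re}(ve^{i\omega t}),\qquad \ell_t(y)=2\operatorname{Re}(e^{-i\omega t}w^Ty).$$
The form $\ell_t$ measures amplitude: $\ell_t(\gamma(t))=1$, while $\ell_t$ vanishes on $\dot\gamma(t)$ and on the stable subspace of $P$.

Let $\mathbf K_0=\{m\in\mathbf K:v_m\ne0\}$. We choose the phase of $v$ so that no $\gamma_m$ with $m\in\mathbf K_0$ is extremal at $t=0$. A reactant pair $(j,m)$ is *active* if $m\in\mathbf K_0$. At the times when $\gamma_m=\pm|v_m|$,
$$\ell_t(S^j_{\mathbf K})=\pm\alpha_{jm},\qquad \alpha_{jm}:=2\operatorname{Re}(v_m\,w^TS^j_{\mathbf K})/|v_m|.\tag{3}$$
For active pairs, define
$$V^\pm_{jm}=\big(|v_m|\alpha_{jm},\ \pm\alpha_{jm}Y_m,\ \pm|v_m|\sigma_j\big)\in\mathbb R\times\mathcal U^*\times\mathcal U .$$

**Lemma 5.1.** *The numbers $\alpha_{jm}$ take both signs. Every element of $\mathbb R\times\mathcal C\times\mathcal B$ is a combination of all the $V^\pm_{jm}$ with strictly positive coefficients.*

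Positivity matters because monotonicity allows large increases of the slope of a rate, but not large decreases.

Let $R_\delta$ be $R$ with the columns of $\mathbf Z$ multiplied by $\delta^2$. We consider systems
$$\dot x=S\big(R_\delta x+\varphi(x_{\mathbf K})\big),\qquad x\in\operatorname{im}S,\tag{4}$$
where $\varphi_j=\sum_m\varphi_{jm}(x_m)$ and the $\varphi_{jm}$ are polynomials of bounded degree with coefficients $O(\delta)$. For small $\delta>0$ and bounded $x_{\mathbf K}$, these systems have the form (2). We use the coordinates
$$u=\delta(x_{\mathbf Z}-UP^{-1}x_{\mathbf K})\in\mathcal U,\qquad y=x_{\mathbf K}-\delta Yu.$$
Return maps are taken on the hyperplane $\operatorname{Im}(w^Ty)=0$, near $(\gamma(0),0)$. Its tangent space has coordinates $(a,u,\zeta)$, where $a=\ell_0(y)$ and $\zeta$ is the stable component of $y$. Let $\Pi(a,u,\zeta)=(a,u,0)$. We call one revolution a *loop*.

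**Lemma 5.2.** *There are $\tau>0$ and a matrix*
$$D=\begin{pmatrix}\mu&c_*\\ \beta_*&B\end{pmatrix},\qquad \mu\in\mathbb R,\quad c_*\in\mathcal C,\quad\beta_*\in\mathcal B,$$
*with the following property. For every large integer $N$ and $\delta=\sqrt{\tau/(NT)}$, some system (4) has a periodic orbit $\gamma_N$, at distance $O(\delta)$ from $(\gamma,0)$, such that:*

1. *Along $\gamma_N$ we have $\dot u=O(\delta^2)$. The Jacobian in the coordinates $(y,u)$ has $yy$-block $P+O(\delta)$, and its other three blocks are $O(\delta^2)$.*
2. *The linearized return map $L_N$ satisfies $L_N^{\,p}\to e^{tD}\Pi$ whenever $N\to\infty$ and $pT\delta^2\to t>0$.*
3. *Arbitrarily small changes of $\varphi$ produce periodic orbits with $N$ loops, arbitrarily close to $\gamma_N$. Along them, for each $m\in\mathbf K_0$, the $2N$ critical points of $x_m(t)$ are nondegenerate and have distinct values.*

## 6. Kicks

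A *profile* is a smooth nondecreasing function $\psi$ that vanishes near $-\infty$ and is constant near $+\infty$. Given a reactant pair $(j,m)$, consider
$$\frac{d\xi}{ds}=S^j\,\psi(\xi_m-s^2).\tag{5}$$
Its solutions are constant for large $|s|$. Let $\Psi_\psi$ map the value at $-\infty$ to the value at $+\infty$. An *upper kick* is a map
$$\Psi(\xi)=\Psi_\psi(\xi+hS^j)+hS^j,\qquad h\in\mathbb R.$$
A *lower kick* is a map $\xi\mapsto-\Psi(-\xi)$ with $\Psi$ an upper kick. For small $\epsilon\geq0$,
$$\Psi_{\epsilon\psi}(\xi)=\xi+\epsilon S^j\,(J\psi)(\xi_m)+O(\epsilon^2),\qquad (J\psi)(z):=\int_{\mathbb R}\psi(z-s^2)\,ds,\tag{6}$$
in $C^r$ on compact sets.

**Lemma 6.1.** *Let $\bar x(t)$ be an orbit of (2) with period $\mathcal T$ and variational flow $\Phi$. Let $0<t_1<\dots<t_l<\mathcal T$. For each $i$, let $(j_i,m_i)$ be a reactant pair such that $\bar x_{m_i}$ has a nondegenerate extremum at $t_i$. Assume that this extremal value is taken neither at another critical point of $\bar x_{m_i}$ nor at $t=0$. Let $\Psi_i$ be an upper kick of that pair at a maximum, and a lower kick at a minimum.*

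*Then there are systems of the form (2), depending on $\eta>0$, whose time-$\mathcal T$ maps in the coordinate $\xi=(x-\bar x(0))/\eta$ converge as $\eta\to0$ to*
$$\Phi(\mathcal T,t_l)\circ\Psi_l\circ\Phi(t_l,t_{l-1})\circ\dots\circ\Psi_1\circ\Phi(t_1,0),$$
*in $C^r$ on compact sets.*

Since $\dot{\bar x}_{m_i}(t_i)=0$, each kick commutes with translations in the flow direction. The same formula, taken modulo the flow direction, therefore gives the limit of the rescaled return maps.

**Lemma 6.2.**

1. *Every smooth function on a compact interval equals $J\psi_1-J\psi_2$ for two profiles.*
2. *For all small $\lambda\ge0$, the linear map $\xi\mapsto\xi+\lambda S^j\xi_m$ is a $C^r_{\rm loc}$ limit of upper kicks, and also of lower kicks.*

## 7. The control problem

On $\mathbb R\times\mathcal U\cong\mathbb R^{k+1}$, with coordinates $(a,u)$, consider three kinds of *letters*:

- **(L1)** time-one maps of fields $g(a)\partial_a$, with $g$ smooth and compactly supported;
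- **(L2)** the matrices $\exp\begin{pmatrix}0&c\\ \beta&0\end{pmatrix}$, with $c\in\mathcal C$ and $\beta\in\mathcal B$;
- **(L3)** the matrices $e^{tD}$, with $t>0$.

A *word* is a finite composition of letters. Its *duration* is the sum of the times $t$ of its letters (L3). A word is *complete* if its duration is $\tau$ and the letter applied last is of type (L3).

**Lemma 7.1.** *If $F$ is a complete word, then $F\circ\Pi$ is a $C^r_{\rm loc}$ limit of rescaled return maps of systems (2).*

**Lemma 7.2.** *Every orientation-preserving diffeomorphism of $\mathbb R^{k+1}$ is a $C^r_{\rm loc}$ limit of complete words.*

## 8. Open networks

In an open network, the outflows change the diagonal of $G$ freely within an open set. Two genericity statements turn this freedom into (H1)–(H3). The graph of a square matrix $A$ has an edge $m\to n$ when $m\neq n$ and $A_{nm}\ne0$.

**Lemma 8.1.** *Let $A$ and $C$ be real matrices with the same number of columns, with $A$ square. Suppose that every index has a path in the graph of $A$, possibly of length zero, to an index whose column in $C$ is nonzero. Then, for an open dense set of real diagonal matrices $\Delta$, no eigenvector of $A+\Delta$ lies in $\ker C$.*

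**Lemma 8.2.** *Let $A$ be real with strongly connected graph. For an open dense set of real diagonal $\Delta$, the matrix $A+\Delta$ has simple spectrum, and two nonreal eigenvalues have equal real parts only if they are conjugate. Moreover, $v_mw_m\notin\mathbb R$ for every index $m$ and every nonreal eigenvalue, where $v,w$ are the eigenvectors with $w^Tv=1$.*

## 9. Examples

### 9.1. Example I: one autocatalytic step

Consider an open network containing the reaction $X_1+X_2\to2X_2$. Give this reaction the slopes $1$ and $3$ in $X_1$ and $X_2$, give the outflow of $X_2$ slope $1$, and set all other slopes to zero. Then
$$G[\{X_1,X_2\}]=\begin{pmatrix}-1&-3\\1&2\end{pmatrix}$$
has eigenvalues $(1\pm i\sqrt3)/2$. Hence every strongly connected open network with $M\geq3$ species that contains this reaction is $(M-1)$-universal. This is the largest possible dimension. In particular, the open network
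$$X_1+X_2\to2X_2,\qquad X_2\rightleftharpoons X_3$$
has hyperbolic strange attractors.

### 9.2. Example II: no autocatalysis

Consider the open network with the reactions
$$X_1\to3X_2,\qquad X_2\to3X_3,\qquad X_3+X_1\to\emptyset.$$
Assigning the $i$th reaction to $X_i$ gives a Child Selection with characteristic equation $(\lambda+1)^3=-9$. It passes the first test of Proposition 3.2.

This network is not chaotic. It is competitive after reversing the sign of $x_2$, so its compact limit sets are planar by Hirsch's theorem [7]. The condition $k\ge1$ in Theorem 4.1 is therefore needed.

Adding $X_1\rightleftharpoons X_4$ makes the network $2$-universal, and any strongly connected open extension to $M>3$ species is $(M-2)$-universal. If no reaction increases one of its own reactants, this dimension is optimal. Indeed, the divergence is then negative, which excludes repelling periodic orbits and hence $(M-1)$-universality.

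### 9.3. Example III: the glyoxylate cycle

The model of the TCA and glyoxylate cycles in [18, §9.2] is consistent but not open. Its species are isocitrate, $\alpha$-ketoglutarate, succinate, fumarate, malate, oxaloacetate, citrate, glyoxylate and acetate. It has an inflow of acetate and the reactions

| | | |
|---|---|---|
| 1. Iso → Ket | 5. Suc → Fum | 9. Oxa + Ace → Cit |
| 2. Iso → Suc + Gly | 6. Fum → Mal | 10. Cit → Iso |
| 3. Ket → ∅ | 7. Mal → Oxa | 11. Gly + Ace → Mal |
| 4. Ket → Suc | 8. Oxa → ∅ | 12. Ace → ∅ |

A saddle-node bifurcation was found there. We show that the same network is $2$-universal, by applying Theorem 4.3 with $\mathbf Z=\{\mathrm{Ket}\}$.

Give reactions 2, 5, 6, 7, 10 and 11 a large slope $\Lambda$ in Iso, Suc, Fum, Mal, Cit and Gly, respectively. Put $R_{9,\rm Oxa}=2$, $R_{9,\rm Ace}=1/2$ and $R_{8,\rm Oxa}=1$. For the moment, set the other slopes in $\mathbf K$ to zero.

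The six fast species form an acyclic stable block. Eliminating them turns reaction 9 into $\mathrm{Oxa}+2\,\mathrm{Ace}\to2\,\mathrm{Oxa}$ and leaves the matrix
$$\begin{pmatrix}1&1/2\\-4&-1\end{pmatrix}.$$
Its eigenvalues are $\pm i$, and $v_mw_m=(1\mp i)/2$. For large $\Lambda$, a small adjustment of $R_{8,\rm Oxa}$ therefore gives (H1), with Oxa and Ace in $\mathbf K_1$.

Solving the linear steady-state equations gives
$$-(P^{-1})_{\rm Iso,Ace}=\frac1{2\Lambda},\qquad -(P^{-1})_{\rm Oxa,Suc}=\frac1{R_{8,\rm Oxa}}.$$
Now make the zero slopes slightly positive and adjust $R_{8,\rm Oxa}$ again. Then
$$\sigma_{12}=R_{1,\rm Iso}(P^{-1})_{\rm Iso,Ace}\neq0,\qquad Y_{\rm Oxa}=-R_{4,\rm Ket}(P^{-1})_{\rm Oxa,Suc}\ne0,$$
which is (H3) with $k=1$. A large $R_{3,\rm Ket}$ gives (H2).

## 10. Discussion

Child Selections were known to certify saddle-node bifurcations and oscillations. By Corollary 4.2, the certificates for oscillation also certify chaos as soon as one more species is connected to them. Each further species adds one dimension to the dynamics that can be realized. A small oscillatory motif in a large open network thus leaves few restrictions that hold for all monotone kinetics.

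The results have two limitations. First, the conditions are sufficient but not claimed to be necessary. We do not decide the case where the only oscillatory set is a whole component, nor the case of oscillations unrelated to a Hopf bifurcation. Second, our rates have several steep steps. They can be replaced by any sufficiently good smooth approximations, but we do not show that a single Michaelis–Menten or Hill term per reaction suffices.

## 11. Proofs

### Proofs of Sections 2 and 3

*Proof of Lemma 2.1.* Extend each $h_{jm}$ from $I$ to a bounded smooth function with positive derivative. For concentrations $X_m=1+\epsilon x_m$, put $f_j=\bar r_j+\epsilon\sum_mh_{jm}(x_m)$. For small $\epsilon$ these are monotone chemical functions. Since $S\bar r=0$, equation (1) becomes (2). ∎

*Proof of Proposition 3.2.* Keeping only the slopes $R_{\mathbf J(m)m}$ gives $G[\mathbf K]=S[\mathbf J]\Delta$, with $\Delta$ any positive diagonal matrix. In case 1, take $\Delta=I$.

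In case 2, the product is unstable when $\Delta$ is $1$ on the unstable submatrix and small elsewhere. Move along the segment from $I$ to this $\Delta$, and let $t_0$ be the infimum of the parameters with unstable product. At $t_0$ no eigenvalue is zero or has positive real part. Nearby products therefore have no eigenvalue in $[0,\infty)$, and some of them are unstable. ∎

### Proofs of Section 5

*Proof of Lemma 5.1.* For $m\in\mathbf K_0$ we have $\sum_jR_{jm}S^j_{\mathbf K}=Pe_m$. Hence
$$\sum_jR_{jm}\sigma_j=0,\qquad \sum_jR_{jm}|v_m|\alpha_{jm}=-2\omega\operatorname{Im}(v_mw_m).\tag{7}$$
Summing over $m$ and using $w^Tv=1$ gives
$$\sum R_{jm}(V^+_{jm}+V^-_{jm})=0.$$
Thus every element of the span of the $V^\pm_{jm}$ is a strictly positive combination of them. By (H3), $\mathbf K_1$ is nonempty. So some $\alpha_{jm}$ is nonzero, and both signs occur.

The span contains $(1,0,0)$ and all vectors $(0,\alpha_{jm}Y_m,|v_m|\sigma_j)$. For $m\in\mathbf K_1$, sum the latter over $j$ with weights $R_{jm}$. By (7) the result is a nonzero multiple of $(0,Y_m,0)$. Subtracting, we also obtain $(0,0,\sigma_j)$ for each reaction $j$ with reactant $m$. ∎

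*Proof of Lemma 5.2.* **Step 1: the matrix $D$.** By (H3) there are $c_0\in\mathcal C$ and $\beta_*\in\mathcal B$ such that
$$H(\lambda)=c_0(\lambda-B)^{-1}\beta_*\not\equiv0.$$
Let $D(\mu,\nu)$ be the matrix in the statement with $c_*=\nu c_0$. By (H2), its eigenvalues on the imaginary axis are the roots there of $\lambda-\mu-\nu H(\lambda)$.

The function $H$ vanishes at infinity and has all its poles in the left half-plane, so it is neither even nor odd. Hence $\operatorname{Re}H(i\Omega)$ and $\operatorname{Im}H(i\Omega)$ are nonconstant rational functions of $\Omega$. A number $i\Omega$ with $\Omega>0$ is an eigenvalue exactly when $\operatorname{Im}H(i\Omega)\ne0$ and
$$\nu=\Omega/\operatorname{Im}H(i\Omega),\qquad\mu=-\nu\operatorname{Re}H(i\Omega).\tag{8}$$
If $D$ is then singular, we have $\operatorname{Re}H(i\Omega)=H(0)$. If $i\Omega$ is multiple, we have $\nu H'(i\Omega)=1$, so the derivative of $\operatorname{Re}H(i\Omega)$ vanishes. Each of these happens for only finitely many $\Omega$.

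Since $|\nu|\to\infty$ as $\Omega\to\infty$, we can fix $(\mu,\nu)$ of the form (8) that comes from none of these exceptional values. Redefine $\Omega$ as the largest frequency among the imaginary eigenvalues of $D$, and put $\tau=2\pi/\Omega$. Then $\pm i\Omega$ are simple, and no other eigenvalue lies in $i\Omega\mathbb Z$. The derivatives of the eigenvalue $i\Omega$ with respect to $\mu$ and $\nu$ have the nonreal ratio $H(i\Omega)$. So this eigenvalue is a local diffeomorphism of $(\mu,\nu)$ into $\mathbb C$.

**Step 2: averaging.** Fix $m_1\in\mathbf K_1$ and take $\varphi=\delta\varphi^{(1)}+\delta^2\varphi^{(2)}$, where
$$\varphi_j^{(1)}=\sum_{m:\,(j,m)\text{ active}}\frac{q_{jm}}{|v_m|}\Big(x_m^2-\frac{|v_m|^2}2\Big),\qquad \varphi_j^{(2)}=R_{jm_1}(\mu_1x_{m_1}+\mu_3x_{m_1}^3).$$
In the coordinates $(y,u)$, system (4) is smooth in $\delta$ and reads
$$\begin{aligned}\dot y&=Py+\delta S_{\mathbf K}\varphi^{(1)}(y)+\delta^2\big[S_{\mathbf K}D\varphi^{(1)}(y)Yu+S_{\mathbf K}\varphi^{(2)}(y)+QUP^{-1}y\big]+O(\delta^3),\\ \dot u&=\delta^2\big[Bu+\sigma\varphi^{(1)}(y)\big]+O(\delta^3).\end{aligned}\tag{9}$$
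At $\delta=0$, the periodic orbits $(A\gamma,u)$ with $A$ near $1$ fill a normally attracting manifold. It persists as a center manifold of any prescribed finite smoothness, jointly with the parameters.

On this manifold, the term of order $\delta$ in the return map is $\int_0^T\ell_t\big(S_{\mathbf K}\varphi^{(1)}(A\gamma(t))\big)dt$. It vanishes because $\varphi^{(1)}$ is even. The return map is therefore $\mathrm{id}+\delta^2TX+O(\delta^3)$, where averaging (9) gives
$$X_A=A\,cu+\kappa_1\mu_1A+\kappa_3\mu_3A^3+X_0(A),\qquad X_u=Bu+\tfrac12\beta(A^2-1).$$
Here
$$(c,\beta)=\sum q_{jm}(\alpha_{jm}Y_m,|v_m|\sigma_j).$$
The constants $\kappa_1,\kappa_3$ are nonzero by (7). The function $X_0$ depends on $q$ but not on $u$, $\mu_1$ or $\mu_3$.

By Lemma 5.1 we can choose $q$ with $(c,\beta)=(\nu c_0,\beta_*)$. We then choose $\mu_1,\mu_3$ so that $X(1,0)=0$ and $\partial_AX_A(1,0)=\mu$. These choices can be made smoothly in $(\mu,\nu)$, and they give $DX(1,0)=D(\mu,\nu)$.

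As $D$ is invertible, the return map has a fixed point at distance $O(\delta)$ from $(1,0)$. On the center manifold its linearization is $I+\delta^2TD+O(\delta^3)$. The other multipliers stay uniformly inside the unit circle. This proves 2, and 1 follows from (9).

By Step 1, a change of $(\mu,\nu)$ of size $O(\delta)$ makes one multiplier exactly $e^{2\pi i/N}$. This change affects neither 1 nor 2. The multiplier is still a local diffeomorphism of the parameters. For large $N$, no multiplier other than this one and its conjugate is an $N$th root of unity.

**Step 3: the orbit with $N$ loops.** Fix such an $N$. Let $\mathcal P$ be the return map, with its fixed point moved to $0$. Let $z$ be an eigenvector for $e^{2\pi i/N}$, and let $E$ be the invariant complement of the corresponding real plane. For fixed $\theta$, consider
$$\rho^{-1}\big(\mathcal P^N(\xi)-\xi\big)=0,\qquad \xi=\rho\big(\operatorname{Re}(e^{i\theta}z)+\xi'\big),\quad\xi'\in E.$$
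This equation extends to $\rho=0$, where $\xi'=0$ and the present parameters solve it. Its derivative in $(\mu,\nu,\xi')$ is invertible by Step 2. The implicit function theorem gives an $N$-cycle for every small $\rho>0$.

For $m\in\mathbf K_0$, each loop has one nondegenerate maximum of $x_m$ near $|v_m|$, one nondegenerate minimum near $-|v_m|$, and no other critical point. The $a$-component of the eigenvector of $D$ for $i\Omega$ is nonzero, because $B$ is stable. So for large $N$ the successive maxima have the form
$$p_0+\rho\,p_1\cos(\theta+\theta_0+2\pi i/N)+o(\rho),\qquad i=1,\dots,N,$$
where $p_0$ is independent of $i$ and $p_1\ne0$. The minima have the same form. For all but finitely many $\theta$ modulo $2\pi$, the $N$ cosines are distinct in each of these finitely many sequences. Taking $\rho$ small proves 3. ∎

### Proofs of Section 6

*Proof of Lemma 6.1.* We describe the modification for one maximum. Minima are symmetric. Modifications of the same function $h_{jm}$ will have disjoint supports for small $\eta$.

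Write $\bar x_m(t)=p-q(t-t_i)^2+\dots$ with $q>0$, and let $(\psi,h)$ define the kick. Choose a smooth $\vartheta$ such that $\vartheta=0$ on $(-\infty,0]$, $\vartheta=\psi(+\infty)$ near $+\infty$, and
$$\sqrt q\,\vartheta'\le\tfrac12h_{jm}'(p),\qquad\int_0^\infty\big(\psi(+\infty)-\vartheta\big)=0.$$
Such a function rises slowly, overshoots, and comes back. Choose also a smooth compactly supported $\chi$ with $\int_0^\infty\chi(-qs^2)\,ds=h$. We add to $h_{jm}$ the function
$$\phi(p+z)=\sqrt{q\eta}\,\big[\psi(z/\eta)-\vartheta(z/\sqrt\eta)\big]+\eta^{7/10}\chi(z/\eta^{3/5}).$$
For small $\eta$ the modified function still has positive derivative. The support of $\phi$ has length $O(\sqrt\eta)$, and
$$\int|\phi|=O(\eta),\qquad\int\phi=o(\eta).$$
The deviation $\xi=(x-\bar x(t))/\eta$ satisfies the variational equation, with an error $O(\eta)$ in $C^r$ and with the forcing
$$\eta^{-1}S^j\phi\big(\bar x_m(t)+\eta\xi_m\big).$$
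For bounded $\xi$, the forcing vanishes except near $t_i$ and near the finitely many transversal crossings of the level $p$.

*At a transversal crossing*, the forcing acts for a time $O(\sqrt\eta)$ and has bounded $L^1$ norm in time. Its $\xi$-derivatives of orders $1$ to $r$ have $L^1$ norm $O(\sqrt\eta)$, uniformly in bounded $\xi$. So $\xi$ stays bounded, and freezing $\xi$ in the forcing causes an error $O(\sqrt\eta)$. With $\xi$ frozen, the time integral of the forcing is
$$S^j\,\frac{\int\phi}{\eta\,|\dot{\bar x}_m|}+O(\sqrt\eta)=o(1).$$
The passage map thus tends to the identity in $C^r$.

*Near $t_i$*, the term with $\chi$ acts for a time $O(\eta^{3/10})$, and its $\xi$-derivatives are $o(1)$. In the limit it translates by $hS^j$ before $t_i$ and by $hS^j$ after $t_i$. The other two terms act only for $|t-t_i|=O(\sqrt\eta)$. In the time $s=\sqrt{q/\eta}\,(t-t_i)$, the equation on this shorter interval converges in $C^r$ to (5). The term with $\vartheta$ drops out because its argument is $O(\sqrt\eta)$. The passage map therefore tends to $\Psi_i$. ∎

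*Proof of Lemma 6.2.* 1. The operator $J$ is Abel's transform, and $J^2g(z)=\pi\int_{-\infty}^zg$ for smooth $g$ vanishing near $-\infty$. Extend the given function to such a $g$, and put $\psi=\pi^{-1}Jg'$. Then $J\psi=g$. Changing $\psi$ to the right of the interval does not change $J\psi$ on the interval, so we may take $\psi'$ compactly supported. Now write $\psi'$ as a difference of two nonnegative smooth compactly supported functions.

2. Choose a profile with $(J\psi)'(0)>0$. Solutions of (5) move parallel to $S^j$, so
$$\Psi_{\epsilon\psi}(\xi)=\xi+S^jK_\epsilon(\xi_m),\qquad K_\epsilon=\epsilon J\psi+O(\epsilon^2).$$
For small $\epsilon$, solve $2h+K_\epsilon(hS^j_m)=0$ for $h=O(\epsilon)$. The resulting kick $\Psi$ fixes $0$. Its derivative there is $I+\lambda S^je_m^T$, where $\lambda=\epsilon(J\psi)'(0)+O(\epsilon^2)$ takes all small nonnegative values.

The map $\xi\mapsto\rho^{-1}\Psi(\rho\xi)$ is again an upper kick, with profile $\rho^{-1/2}\epsilon\psi(\rho\,\cdot)$. Let $\rho\to0$. The limit is odd, so it is also a limit of lower kicks. ∎

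### Proofs of Section 7

*Proof of Lemma 7.1.* We first approximate each letter, composed with $\Pi$, by a sequence of loops along $\gamma_N$. Each loop carries at most one kick, at an extremum of the species of an active pair. In the coordinates $(y,u)$, a kick of the pair $(j,m)$ depends on
$$\xi_m=y_m+\delta Y_mu\tag{10}$$
and moves in the direction
$$\big(S^j_{\mathbf K}+O(\delta^2),\ \delta\sigma_j\big).\tag{11}$$

**(L1).** As $N\to\infty$, a fixed kick acts on $y$ alone, and a loop without kick tends to the map induced by $e^{TP}$, with $u$ unchanged. High powers of the latter approximate $\Pi$.

Place an upper kick $\Psi_{\epsilon\psi}$ between two long stretches of loops without kicks. By (3) and (6), the result approximates the composition of $\Pi$ with
$$a\mapsto a+\epsilon\,\alpha_{jm}(J\psi)(|v_m|a)+O(\epsilon^2).$$
The set of functions $J\psi$ is invariant under positive multiples and under dilations of the argument. By Lemma 5.1, both signs of $\alpha_{jm}$ are available. By Lemma 6.2, two such steps therefore give $a\mapsto a+\epsilon g(a)+O(\epsilon^2)$ on any prescribed interval. Euler's scheme converges in $C^r$. So each letter (L1) is approximated with a number of loops independent of $N$.

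**(L2).** By Lemma 5.1, write $(0,c,\beta)=\sum_i\lambda_i^0V_i$ with all $\lambda^0_i>0$, where $i$ runs over the triples $(j,m,\pm)$. Form a block with one loop for each $i$. That loop carries the linear kick of Lemma 6.2, of strength $\lambda_i$, at the maximum or minimum of $x_m$ according to the sign.

By (10), (11) and Lemma 5.2(1), the matrix of the block in the coordinates $((a,\zeta),u)$ is
$$\begin{pmatrix}\mathcal M(\lambda,\delta)&\delta\,\hat c(\lambda)\\ \delta\,\hat\beta(\lambda)&I\end{pmatrix}+O(\delta^2).\tag{12}$$
The matrix $\mathcal M$ has a simple eigenvalue near $1$, and its other eigenvalues lie uniformly inside the unit circle. Consider the logarithm of that eigenvalue, the $a$-component of $\hat c$, and the value of $\hat\beta$ on the unit vector in the $a$-direction. By (3), these three quantities form the vector
$$\sum_i\lambda_iV_i+O(|\lambda|^2+\delta).$$

Take $\lambda=\epsilon\lambda^0$, and then adjust one $\lambda_i$ with $\alpha_{jm}\ne0$ by $O(\epsilon^2+\delta)$ so that the eigenvalue is exactly $1$. For small $\epsilon$ and $\delta\ll\epsilon$, all strengths remain positive.

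The block-diagonal part of (12) now has the semisimple eigenvalue $1$ and an otherwise contracting spectrum. Its spectral projection for the eigenvalue $1$ is $\Pi+O(\epsilon)$. On the corresponding perturbed invariant subspace, (12) acts as
$$I+\delta\left[\epsilon\begin{pmatrix}0&c\\ \beta&0\end{pmatrix}+O(\epsilon^2)\right]+O(\delta^2).$$
Repeat the block $\lfloor1/(\epsilon\delta)\rfloor$ times. As $\delta\to0$ and then $\epsilon\to0$, the product tends to the letter composed with $\Pi$. For fixed $\epsilon$, this uses $O(1/\delta)=o(N)$ loops.

**(L3).** By Lemma 5.2(2), the letter $e^{tD}$ is approximated by $tN/\tau+o(N)$ loops without kicks.

Since the word is complete, we can adjust the number of loops in its last letter so that the total is exactly $N$.

We now make the choices in order. First fix the accuracy of each letter, and then a large $N$. Next replace the linear kicks by actual kicks, using Lemma 6.2. Then replace the $N$-fold orbit $\gamma_N$ by a sufficiently close orbit from Lemma 5.2(3). Its variational flow and its times of extrema are as close as we wish to those used above, and it satisfies the hypotheses of Lemma 6.1. Finally apply that lemma with small $\eta$. ∎

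*Proof of Lemma 7.2.* Call a diffeomorphism *instantaneous* if it is a $C^r_{\rm loc}$ limit of words whose durations tend to zero. Such maps form a closed semigroup. Let $\mathfrak g$ be the set of matrices $X$ for which $e^{tX}$ is instantaneous for all real $t$. By the product formulas for sums and commutators, $\mathfrak g$ is a Lie algebra.

Write
$$X_\beta(a,u)=(0,\beta a),\qquad X^c(a,u)=(cu,0).$$
By (L1) and (L2), $\mathfrak g$ contains the field $a\partial_a$, all $X_\beta$ with $\beta\in\mathcal B$, and all $X^c$ with $c\in\mathcal C$. The matrix $D_0=\operatorname{diag}(0,B)$ differs from $D$ by an element of $\mathfrak g$. So, for $t>0$, $e^{tD_0}$ is a limit of words whose durations tend to $t$.

If $X\in\mathfrak g$ is of the form $X_\beta$ or $X^c$, then $X^2=XD_0X=0$. For $t>0$ and $s\to+\infty$ we therefore have
$$e^{sX}e^{(t/s)D_0}e^{-sX}=\exp\big(tD_0/s+t[X,D_0]\big)\longrightarrow e^{t[X,D_0]},$$
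and the duration $t/s$ tends to zero. The same holds for $-X$, so $[X,D_0]\in\mathfrak g$. Now
$$[X_\beta,D_0]=-X_{B\beta},\qquad[X^c,D_0]=X^{cB}.$$
By induction and (H3), $\mathfrak g$ contains every $X_\beta$ and every $X^c$. Together with $a\partial_a$, these generate all matrices. Hence every linear map of positive determinant is instantaneous.

Conjugating (L1) by such linear maps gives the flows of all fields $b\,g(l(\xi))$, where $b$ is a vector and $l$ is a linear form with $l(b)=1$. For fixed $l\neq0$, these vectors $b$ span the whole space. Powers of linear forms span the polynomials. Thus, on a compact set, every polynomial vector field is a finite sum of fields whose flows are instantaneous.

An orientation-preserving diffeomorphism is smoothly isotopic to the identity. On a compact set it is therefore the time-one map of a time-dependent smooth field. Approximate this field by polynomial fields that are piecewise constant in time, and apply the product formula for sums. This shows that the diffeomorphism is instantaneous.

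Given $F$, approximate $e^{-\tau D}\circ F$ by a word of small duration $t$, and append the letter $e^{(\tau-t)D}$. ∎

### Proofs of Section 8

*Proof of Lemma 8.1.* For an open dense set of $\Delta$, all principal submatrices of $A+\Delta$ have simple spectrum, as one sees from large diagonal matrices. Near such a point, the eigenvectors $v(\Delta)$ are holomorphic in complex $\Delta$. It suffices to show that $Cv(\Delta)$ does not vanish identically.

Suppose that it does. Let $\mathbf I$ be the set of indices $m$ with $v_m\not\equiv0$, and pick a point at which all these $v_m$ are nonzero. Let $v'$ be any nearby complex vector supported on $\mathbf I$. Solving for the diagonal entries in $\mathbf I$, we find a nearby complex $\Delta'$ for which $v'$ is an eigenvector of the $\mathbf I$-block, with unchanged eigenvalue. That eigenvalue is simple, so $v'$ is a multiple of $v(\Delta')$.

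Hence $Cv'=0$ and $(Av')_n=0$ for $n\notin\mathbf I$, for an open set of vectors $v'$ supported on $\mathbf I$. Thus no edge leaves $\mathbf I$, and $C$ vanishes on $\mathbf I$. This contradicts the hypothesis. ∎

*Proof of Lemma 8.2.* Consider the product of all differences $\lambda_i-\lambda_j$ of eigenvalues and all expressions $\lambda_i+\lambda_j-\lambda_k-\lambda_l$ with distinct indices. It is a polynomial in $\Delta$, and it is nonzero for suitable large $\Delta$. This gives the statements about the spectrum.

Lemma 8.1, applied to $A$ and $A^T$ with $C=e_m^T$, shows that $v_mw_m\ne0$ on an open dense set. This quantity is analytic and equals $\partial\lambda/\partial\Delta_m$. Suppose that it is real on an open set, for a nonreal eigenvalue $\lambda$. As $\Delta_m$ alone varies, $\lambda$ then moves along a horizontal segment off the real axis.

The characteristic polynomial has the form $p(\lambda)-\Delta_mq(\lambda)$, with $p,q$ real and $\deg p=\deg q+1$. So $p/q$ is real on that segment and on the real axis. Reflecting in both lines shows that $p/q$ is periodic. This is impossible for a nonconstant rational function. ∎

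### Proofs of the main results

*Proof of Theorem 4.3.* Combine Lemmas 7.2, 7.1 and 2.1. ∎

*Proof of Theorem 4.1.* Let $\mathbf C$ be the component containing $\mathbf K$. Choose $R$ as in Definition 3.1, and perturb it so that the graph of $G$ is the influence graph. Replace $\mathbf K$ by a strongly connected diagonal block of $G[\mathbf K]$ that carries an eigenvalue of largest real part. This can only increase $k$.

Perturb the outflow slopes in $\mathbf K$ as in Lemma 8.2. The rightmost eigenvalues are now a single simple pair with positive real part. Increase all outflow slopes in $\mathbf K$ by this real part, which leaves the eigenvectors unchanged. Then $P=G[\mathbf K]$ satisfies (H1), and $\mathbf K_1=\mathbf K$.

Assume first that $\mathbf C=\mathbf M$. The outflows of $\mathbf Z$ give $\mathcal U=\mathbb R^{\mathbf Z}$. The outflow of $m\in\mathbf K$ has $\sigma_j=UP^{-1}e_m$, so $\mathcal B\supseteq\operatorname{im}U$. The space $\mathcal C$ is the row space of $Q$.

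Large outflow slopes in $\mathbf Z$ make $B$ stable, which is (H2). By strong connectivity, Lemma 8.1 applies to $(W,Q)$ and to $(W^T,U^T)$. After a small change of these slopes, no right eigenvector of $W$ is annihilated by $Q$, and no left eigenvector of $W$ is annihilated by $U$.

The same then holds for $B=W-UP^{-1}Q$, because a right eigenvector of $B$ in $\ker Q$ would be one of $W$, and likewise on the left. If either span in (H3) were proper, its annihilator would be a nonzero invariant subspace and would contain such an eigenvector. So (H3) holds, and Theorem 4.3 applies.

In general, add the species outside $\mathbf C$ to $\mathbf K$, with outflow slopes so large that their diagonal blocks are stable. No path leaves $\mathbf C$ and returns to it. Hence (H1) still holds, and $B$ is unchanged. For the original species $m\in\mathbf K$, the quantities $v_mw_m$ and $Y_m$, and the vectors $\sigma_j$ of their outflows, are unchanged as well. Theorem 4.3 applies with the same $k$. ∎

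*Proof of Corollary 4.2.* By Proposition 3.2 and Theorem 4.1, the network is $2$-universal. Take for $F$ a diffeomorphism that maps a disc into its interior and has a Plykin attractor there. Hyperbolic attractors persist under $C^1$ perturbations, so the remark after Definition 2.2 applies. ∎
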